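\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\TC}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\code}{code}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The realization problem for stationary tail correlation functions and unit covariances is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
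We study which functions occur as the tail correlation function (TCF) of a stationary time series and which occur as the covariance of a stationary $\{-1,1\}$-valued sequence. The second question goes back to McMillan (1955). Both are shown to be undecidable, even for functions that are constant beyond a fixed lag. There is an integer $q$ for which no algorithm can tell, given rational numbers $c(1),\dots,c(q)$, whether some stationary sequence of signs has these covariances and is uncorrelated at all larger lags. The same holds for the question whether $(1+c)/2$ is a TCF. The admissible vectors form compact convex subsets of $\RR^q$ that are not semialgebraic. They have a planar section whose vertices are indexed by the complement of the halting set. Some admissible covariances of finite range have no hidden Markov realization. Undecidability carries over to continuous TCFs and to two-point functions of random closed sets in every dimension.
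\end{abstract}

\section*{Introduction}

Models for time series and spatial data are often chosen by fitting a function of the lag that summarizes pairwise dependence. One then has to know whether any process has the fitted function as its summary. This is the \emph{realization problem}.

For ordinary covariances of finite range the answer is classical. We identify a vector $c\in\RR^q$ with the even function on $\ZZ$ that has $c(0)=1$, the given values at $1,\dots,q$, and $c(h)=0$ for $|h|>q$. It is the covariance of a stationary real-valued sequence if and only if $\sum_h c(h)\cos(h\vartheta)\ge0$ for all $\vartheta$. This condition can be checked by an algorithm and defines a semialgebraic set. Whenever it holds, a Gaussian moving average of order $q$ realizes $c$.

McMillan \cite{mcmillan} raised the corresponding question for binary signals. We call $c$ a \emph{unit covariance} if $c(h)=\EE(U_0U_h)$ for a stationary sequence $\{U_t\}_{t\in\ZZ}$ with values in $\{-1,1\}$. Unit covariances are characterized by the infinite system of corner-positive inequalities \cite{mcmillan,shepp,masry,quintanilla}. The search for a tractable criterion has continued in materials science \cite{torquato}, statistical mechanics \cite{kls} and geostatistics. Matheron conjectured such a criterion, which was refuted by Lachi\`eze-Rey \cite{lr}. A recent account is \cite{elmm}.

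In extreme value theory the role of the covariance is taken by the \emph{tail correlation function} (TCF)
\[
\chi(s,t)=\lim_{\tau\uparrow\tau_{\rm up}}\PP(X_s>\tau\mid X_t>\tau)
\]
of a process $X$ whose identical margins have upper endpoint $\tau_{\rm up}$. Fiebig, Strokorb and Schlather \cite{fss} asked whether one can decide if a given function is a TCF, and how a realizing process can be found. They linked TCFs to binary processes, showed that the TCFs on $n$ sites form a polytope, and determined its facets for $n\le6$; see also \cite{ehw}. Membership in these polytopes is NP-complete \cite{jns}.

For a time series the number of sites is infinite, even when the function has a finite description. We consider the compact convex sets
\[
\UC_q=\{c\in\RR^q: c\text{ is a unit covariance}\},\qquad
\TC_q=\{c\in\RR^q: \chi_c\text{ is a TCF on }\ZZ\},
\]
where $\chi_c(s,t)=(1+c(t-s))/2$. The classical example suggests three questions.
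{\it
\begin{enumerate}[(A)]
\item Is there an algorithm that decides whether a rational vector belongs to $\UC_q$, or to $\TC_q$?
\item Are these sets described by finitely many affine or polynomial inequalities? Can one at least compute how many sites have to be examined for a given $c$?
\item Is every $c\in\UC_q$ realized by a model with finitely many states?
\end{enumerate}
}
We show that all answers are negative once $q$ is large enough. They follow from one statement (Theorem~\ref{thm:main}): for every recursively enumerable set $E\subset\NN_0$, the infinite polygon
\begin{equation}\label{eq:polygon}
P_E=\conv\Big(\{(0,0)\}\cup\{(7^{-n},7^{-2n}): n\in\NN_0\setminus E\}\Big)
\end{equation}
is the preimage of both $\UC_q$ and $\TC_q$ under a rational affine map $\RR^2\to\RR^q$, for some $q$.

The closest earlier work that we know of concerns the lattice $\ZZ^2$, where tilings can simulate computations \cite{berger,robinson}. Wang and Navascu\'es \cite{wn} showed that the nearest-neighbour marginals of stationary fields on $\ZZ^2$ with a large alphabet do not form a semialgebraic set, and that exact energy minimization over such marginals is undecidable. On $\ZZ$ nothing similar happens. The marginals on a finite window form a polytope (cf.\ \cite{gkls}), so prescribing $c(1),\dots,c(q)$ and leaving the other lags free leads to a linear program. Our result therefore rests entirely on the requirement that distant variables be \emph{uncorrelated}.

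The mechanism is as follows. Suppose that correlations at one scale are so strong that bits must be copied between certain sites. Relaying a bit along several such links creates a negative correlation at the next scale. The total correlation there has to vanish, and we arrange that it can only be cancelled by perfect copying at the next scale. This produces links at all scales, and one step of a computation is carried out per scale.

Several ingredients are borrowed. The arrangement of the scales is that of a Toeplitz sequence \cite{jk}. Hierarchies that enforce themselves are familiar from tilings \cite{robinson,drs}, and the cancellation of correlations recalls Golay's complementary series \cite{golay}. Storing a number as the density of a row and multiplying it by means of bounded carries is Kari's method \cite{kari96,kari07}. The randomized test in Lemma~\ref{lem:remove} is a standard device of secure computation (cf.\ \cite{ik}).

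The text has two parts.

\textbf{Part I} encodes $P_E$ in the second moments of a vector-valued sequence whose values are restricted to a prescribed finite set.

\textbf{Part II} removes this restriction, passes to a single sequence of signs and answers Questions (A)--(C).

\bigskip\bigskip
{\noindent\textbf{\large Part I\\[2mm] The realization problem for vector-valued sequences}}
\bigskip

\noindent Section~\ref{sec:prelim} collects what we need on TCFs and counter machines. Section~\ref{sec:wires} defines the set of values and the second moments. Sections~\ref{sec:complete} and~\ref{sec:sound} show that their realizations correspond to infinite runs of a machine.

\section{Unit covariances, TCFs and counter machines}\label{sec:prelim}

We use two facts from \cite[Sections 2--4]{fss}. A function on $T\times T$ is a TCF if and only if all its restrictions to finite subsets of $T$ are TCFs. On a finite set, it is a TCF if and only if it has the form $\PP(A_s\mid A_t)$ for events $A_t$ of equal positive probability. The latter is a linear feasibility problem.

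\begin{lemma}\label{lem:chain}
For $c\in\RR^q$, each of the following statements implies the next.
\begin{enumerate}[(i)]
\item $c$ is a unit covariance.
\item $\chi_c$ is the TCF of a stationary max-stable process on $\ZZ$.
\item $\chi_c$ is a TCF on $\ZZ$.
\item For every finite $T\subset\ZZ$ there is a finite measure $Q$ on $\{-1,1\}^T$ such that the coordinates satisfy $Q(U_s\ne U_t)=(1-c(t-s))/2$ for all $s,t\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ realize $c$. After multiplication by an independent fair sign, $U$ is centered. Take independent copies $U^{(i)}$ and the points $\Gamma_i$ of an independent unit rate Poisson process on $(0,\infty)$. Then $X_t=\max_i(1+U^{(i)}_t)/\Gamma_i$ is stationary and max-stable with unit Fr\'echet margins, and its TCF is $\EE\min(1+U_s,1+U_t)=\chi_c(s,t)$. The second implication is trivial. The third follows from $1-\PP(A_s\mid A_t)=\PP(A_s\triangle A_t)/(2\PP(A_t))$.
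\end{proof}

Statement (iv) says that $1-c$ embeds isometrically into $L_1$ on finite sets.

\paragraph{Arrays.} An \emph{array} with $d$ \emph{channels} is a finitely supported family of real numbers $C_{ij}(h)=C_{ji}(-h)$, where $1\le i,j\le d$ and $h\in\ZZ$. It is \emph{normalized} if $C_{ii}(0)=1$ for all $i$. It is \emph{realizable in} $V\subset\RR^d$ if some stationary $V$-valued sequence $X$ satisfies
\[
\EE\big(X_i(0)X_j(h)\big)=C_{ij}(h)\qquad\text{for all }i,j,h.
\]
An affine map is called \emph{rational} if its coefficients are rational.

\paragraph{Counter machines.} A counter machine has finitely many states, among them a start state, and $k$ counters. An \emph{instruction} $\iota$ consists of a state together with a declaration, for each counter, that it is zero or that it is positive. Some instructions are \emph{live}. A live instruction specifies a next state and increments $\Delta(\iota)\in\{-1,0,1\}^k$, which are non-negative for the counters declared zero. At all other instructions the machine halts.

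We allow counters to take values in $\{0\}\cup[1,\infty]$. An \emph{infinite run} is a sequence of live instructions $\iota_j$ and counter vectors $n_j=(n_{j,1},\dots,n_{j,k})$, $j\ge0$, with the following properties. The declarations of $\iota_j$ are true of $n_j$, the state of $\iota_{j+1}$ is the next state of $\iota_j$, and $n_{j+1}=n_j+\Delta(\iota_j)$. Moreover, $\iota_0$ has the start state and $n_{0,r}=0$ for $r\ge3$. The pair $(n_{0,1},n_{0,2})$ is the \emph{input} of the run.

\begin{lemma}\label{lem:machine}
For every recursively enumerable $E\subset\NN_0$ there is a counter machine whose infinite runs have exactly the inputs $(\infty,\infty)$ and $(n,2n)$ with $n\in\NN_0\setminus E$.
\end{lemma}

\begin{proof}
There is a counter machine which, started with $n$ in one counter and zero in the others, halts if and only if $n\in E$ \cite{minsky}. Let it work on the counters $3,\dots,k$, with $n$ in counter~3, and precede it by a loop. While counter~1 is positive, the loop decrements counter~1 once, decrements counter~2 twice and increments counter~3. The machine halts if counter~2 is zero when it should be decremented, or if it is positive when the loop is left. The loop is repeated forever exactly for the input $(\infty,\infty)$. It is left without halting after $n$ rounds exactly for the input $(n,2n)$.
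\end{proof}

For the rest of Part I we fix $E$ and such a machine.

\section{Labels, wires and pilots}\label{sec:wires}

The \emph{level} of a non-zero $7$-adic integer is the position $j\ge0$ of its lowest non-zero digit. In the intended realization, site $t$ has the level of $t+\omega$ for a random $7$-adic integer $\omega$, and the sites of level $j$ store step $j$ of a run. A horizontal wire leads from a site to the next site of the same level. A vertical wire leads to a site of the next level. Pilots will supply the negative correlations that force the wires to work. A site only records its lowest non-zero digit and the two digits above it, so the following definitions do not involve $j$.

\paragraph{Addresses and kinds of wires.} An \emph{address} is a number $u=u_0+7u_1+49u_2$ with digits $u_i\in\{0,\dots,6\}$ and $u_0\ne0$, regarded modulo $343$. There are twelve \emph{kinds} $w$. Each has a step $m$, two digits $a,a'$, a density $\delta$ and a set of addresses called \emph{sources}.
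\begin{itemize}
\item The six \emph{horizontal} kinds are indexed by $a\in\{1,\dots,6\}$. We put $(m,a')=(1,a+1)$ for $a\le5$ and $(m,a')=(2,1)$ for $a=6$. The sources are given by $u_0=a$, and $\delta=1/7$.
\item The six \emph{vertical} kinds are indexed by $a'\in\{1,\dots,6\}$. We put $m=2$ for $a'\in\{1,6\}$ and $m=1$ otherwise, and $a=7-m$. The sources are given by $(u_0,u_1)=(a,a'-1)$, and $\delta=1/49$.
\end{itemize}
In both cases the \emph{targets} are the addresses with $u_0=a'$. For each kind we can fix a digit $e\in\{1,\dots,6\}$ so that, modulo $7$,
\begin{equation}\label{eq:digits}
a'\notin\{a,m\}\qquad\text{and}\qquad e\notin\{a,\;a',\;a'-m,\;m,\;-m\}.
\end{equation}
The \emph{pilot sources} of the kind are given by $(u_0,u_1)=(e,0)$ and its \emph{pilot targets} by $(u_0,u_1)=(e,m)$. For a vertical kind, both must also have $u_2=0$.

\paragraph{Labels.} Let $\ell$ be an integer, to be fixed below. A \emph{label} $\lambda$ consists of
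\begin{itemize}
\item a phase $p\in\{0,\dots,6\}$ and an address $u$,
\item a seed $(\sigma,\zeta)\in\{-1,1\}\times\FF_2^\ell$,
\item a live instruction $\iota$, marks $\mu,\nu\in\{0,1\}^k$ and a balance $\beta\in\{-294,\dots,294\}^k$,
\end{itemize}
subject to three rules.
\begin{enumerate}[(L1)]
\item If $p\ne0$, then $u_0=p$, and $\iota$ has the start state and declares the counters $3,\dots,k$ zero.
\item If $\iota$ declares counter $r$ zero, then $\mu_r=1$. If it declares it positive and $u_1\neq0$, then $\mu_r=0$.
\item We have $\nu=0$ unless $u$ is a source of a vertical kind.
\end{enumerate}
A label is called a source, a target and so on if its address is one. For a kind $w$, let $R_w$ be the set of pairs $(\lambda,\lambda')$ of a source and a target of this kind that satisfy the following condition.
\begin{itemize}
\item \emph{Horizontal kinds:} $u'=u+m$ and $\iota'=\iota$, the two seeds are equal if $u_2'=u_2$, and
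\begin{equation}\label{eq:balance}
\beta'_r=\beta_r+\mu_r-7^{1+\Delta_r(\iota)}\nu_r,\qquad 1\le r\le k.
\end{equation}
\item \emph{Vertical kinds:} the state of $\iota'$ is the next state of $\iota$, and $\mu'=\nu$.
\end{itemize}
Changing $\sigma$ to $-\sigma$ defines an involution $\lambda\mapsto\bar\lambda$ without fixed points. Applied to both labels, it preserves every $R_w$.

\paragraph{Messages and pilot words.} There are at most $2^{\ell+\kappa}$ labels, where the integer $\kappa$ does not depend on $\ell$. Hence there is an injective map $\code$ from the labels to $\{-1,1\}^{\ell+\kappa}$ with $\code(\bar\lambda)=-\code(\lambda)$. We now fix $\ell\ge6$ so large that
\[
N:=2^{\ell-4}\ge3(\ell+\kappa+1).
\]
A word $z\in\{-1,1\}^N$ is a \emph{message for} $\lambda$ if
\[
z_{3i-2}\,z_{3i-1}\,z_{3i}=\code(\lambda)_i\quad(1\le i\le\ell+\kappa)\qquad\text{and}\qquad z_1z_2\cdots z_N=-1.
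\]
A message determines its label. The conditions fix the products over disjoint blocks of at least three entries. Therefore the entries of a uniformly chosen message for $\lambda$ are centered and pairwise independent.

Assign to the twelve kinds distinct cosets $A_w$ of a subspace of codimension $4$ in $\FF_2^\ell$, and enumerate each coset. The \emph{pilot word} of a label is
\[
\pi^w(\lambda)=\big(\sigma\,(-1)^{\langle\alpha,\zeta\rangle}\big)_{\alpha\in A_w}\in\{-1,1\}^N .
\]
It depends only on the seed. Since $N$ is even and the elements of $A_w$ sum to zero, its entries have product $1$. So $\pm\pi^w(\lambda)$ is never a message.

\paragraph{The set of values.} We use $d=24N+9$ channels: words $O^w$ and $I^w$ of length $N$ for each kind $w$, and scalars $K_0,\dots,K_6,D_1,D_2$. Let $V\subset\{-1,0,1\}^d$ consist of the vectors for which some label $\lambda$ satisfies the following conditions for all $w$.
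\begin{enumerate}[(V1)]
\item If $\lambda$ is a source of kind $w$, then $O^w$ is a message for some $\lambda'$ with $(\lambda,\lambda')\in R_w$. If $\lambda$ is a pilot source of kind $w$, then $O^w=\pi^w(\lambda)$. Otherwise $O^w=0$.
\item If $\lambda$ is a target of kind $w$, then $I^w$ is a message for $\lambda$. If $\lambda$ is a pilot target of kind $w$, then $I^w=-\pi^w(\lambda)$. Otherwise $I^w=0$.
\item $|K_i|=\one_{p=i}$ for $0\le i\le6$, and $|D_r|=\mu_r\one_{p\ne0}$ for $r=1,2$.
\end{enumerate}
If $\lambda$ serves for a vector, then $\bar\lambda$ serves for its negative. Thus $V=-V$.

\paragraph{The second moments.} For $(x,y)\in\RR^2$ let $C^{x,y}$ be the array that prescribes
\begin{align}
&\EE\,O^w_i(0)^2=\frac{4\delta}{3},\qquad \EE\,I^w_i(0)^2=\frac{1+\delta}{6},\qquad \EE\,O^w_i(0)I^w_i(m)=\delta\qquad(1\le i\le N),\label{eq:m1}\\
&\EE\,K_i(0)K_{i'}(i'-i)=\frac17\quad(0\le i,i'\le6),\qquad \EE\,D_1(0)^2=\frac{6x}{7},\qquad \EE\,D_2(0)^2=\frac{6y}{7}.\label{eq:m2}
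\end{align}
Here $m$ and $\delta$ belong to the kind $w$. All entries that are not determined by these and by symmetry are zero. In particular, $C^{x,y}(h)=0$ for $|h|>6$.

\begin{proposition}\label{prop:vector}
The array $C^{x,y}$ is realizable in $V$ if and only if $(x,y)\in P_E$.
\end{proposition}

The next two sections prove the two directions.

\section{Infinite runs yield realizations}\label{sec:complete}

\begin{proof}[Proof of Proposition~\ref{prop:vector}, sufficiency]
Mixtures of realizations realize convex combinations of arrays. By Lemma~\ref{lem:machine} it therefore suffices to take an infinite run $(\iota_j,n_j)$ and to realize $C^{x,y}$ for $x=7^{-n_{0,1}}$ and $y=7^{-n_{0,2}}$. The counters of such a run lie in $\NN_0\cup\{\infty\}$.

\emph{Labels.} Let $\omega$ be Haar distributed on the $7$-adic integers. Almost surely $t+\omega\ne0$ for all $t\in\ZZ$. If $t+\omega$ has level $j$, we say that $t$ has level $j$ and put
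\[
p=(t+\omega)\bmod 7,\qquad u=7^{-j}(t+\omega)\bmod343,\qquad \iota=\iota_j .
\]
If $t$ is a source of kind $w$ and has level $j$, then $t+m7^j$ is a target of kind $w$, which we call its \emph{partner}. For a horizontal kind the partner is the next site of level $j$. For a vertical kind it has level $j+1$, and every site of level $j+1$ is the partner of exactly one vertical source.

At a site of level $j$, let $\mu_r=1$ exactly if $n_{j,r}$ is finite and the digits of $t+\omega$ in the positions $j+1,\dots,j+n_{j,r}$ vanish. At a vertical source let $\nu$ be the mark $\mu$ of its vertical partner, and elsewhere let $\nu=0$. Two sites of level $j$ belong to the same \emph{group} if their digits agree in all positions from $j+2$ on. The groups receive independent uniform seeds.

To define the balance, fix $j$ and $r$ and write $\Delta=\Delta_r(\iota_j)$. If $n_{j,r}=\infty$, then $\mu_r=\nu_r=0$ on level $j$ and we take $\beta_r=0$. Otherwise, $\mu_r$ and $\nu_r$ are periodic on level $j$ with period $7^{j+2+n_{j+1,r}}$. One period contains $6\cdot7^{1+\Delta}\le294$ sites of level $j$ with $\mu_r=1$ and six with $\nu_r=1$. Hence $\mu_r-7^{1+\Delta}\nu_r$ sums to zero over a period. Let $\beta_r$ be its sum over the preceding sites of level $j$ in the current period, where periods begin when $t+\omega$ is divisible by the period length. Then $|\beta_r|\le294$ and \eqref{eq:balance} holds.

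We have now defined labels $\lambda_t$ satisfying (L1)--(L3), and the labels of every source and its partner are related by $R_w$.

\emph{Channels.} Given the labels, choose independently for each kind $w$ and each of its targets $t$ a uniform message $I^w(t)$ for $\lambda_t$. At a source let $O^w(t)$ be the word $I^w$ of its partner. The remaining values of $O^w$ and $I^w$ are dictated by (V1) and (V2). Each block of seven consecutive sites with phases $0,\dots,6$ receives an independent fair sign, which is used as $K_p(t)$ throughout the block. The non-zero values of $D_1$ and $D_2$ are independent fair signs. The resulting sequence is stationary and takes values in $V$.

\emph{Moments.} Equations \eqref{eq:m2} are immediate, as is the vanishing of all other entries that involve a channel $K_i$ or $D_r$. For a given kind and $j\ge0$,
\[
\PP(0\text{ is a source of level }j)=\delta7^{-j},\qquad \PP(0\text{ is a pilot source of level }j)=\delta7^{-j-1}.
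\]
Pilot targets are as frequent as pilot sources, and $0$ is a target with probability $1/6$. This gives the first two equations in \eqref{eq:m1}.

Given the labels, an entry of a message is centered and independent of any other single entry, except for its copy at the other end of the wire. Given $\omega$, two entries of pilot words are orthogonal unless they use the same seed and the same $\alpha$. The latter forces the same kind and the same index. For each kind, a group of level $j$ contains either no pilots, or exactly one pilot source $t$ and one pilot target $t+m7^{j+1}$. So the only further moments that can be non-zero are
\[
\EE\,O_i^w(0)I_i^w(h)=\sum_{j\ge0}\delta7^{-j}\,\one_{h=m7^j}-\sum_{j\ge0}\delta7^{-j-1}\,\one_{h=m7^{j+1}}=\delta\,\one_{h=m}.\qedhere
\]
\end{proof}

\section{Every realization carries an infinite run}\label{sec:sound}

Now consider any realization of $C^{x,y}$ in $V$. For every vector in $V$ fix a label that satisfies (V1)--(V3). This produces a stationary sequence of labels $\lambda_t$, with components $p(t)$, $u(t)$ and so on. All statements in this section hold almost surely. A random subset of $\ZZ$ is \emph{equivariant} if it is a measurable function of the labels that commutes with shifts. By stationarity, such a set contains $0$ with probability equal to its expected density.

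\begin{lemma}[Zero correlations enforce all wires]\label{lem:rigid}
There are equivariant sets $\ZZ=H_0\supset H_1\supset\cdots$, where $H_j$ is a coset of $7^j\ZZ$, such that the sets $L_j=H_j\setminus H_{j+1}$ satisfy the following for all $j\ge0$.
\begin{itemize}
\item[$(a_j)$] If $t\in L_j$, then $t-u_0(t)7^j\in H_{j+1}$.
\item[$(b_j)$] If $t\in L_j$ is a source of kind $w$, then $(\lambda_t,\lambda_{t+m7^j})\in R_w$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:m2}, the difference $K_i(t)-K_{i'}(t+i'-i)$ has second moment zero. With (V3) this gives $p(t+1)=p(t)+1$ modulo $7$. Let $H_1=\{t:p(t)=0\}$. Then $(a_0)$ follows from (L1).

Suppose that $H_0,\dots,H_{j+1}$ have been found, that $(a_i)$ holds for $i\le j$ and that $(b_i)$ holds for $i<j$. By $(a_i)$, the horizontal relations in $(b_i)$ link consecutive sites of $L_i$. Therefore, for $i<j$,
\begin{equation}\label{eq:address}
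u(t')=u(t)+7^{-i}(t'-t)\pmod{343},\qquad t,t'\in L_i .
\end{equation}
Fix a kind $w$, put $h=m7^j$ and consider
\[
g(t)=N^{-1}\big\langle O^w(t),I^w(t+h)\big\rangle\in[-1,1].
\]
The array prescribes $\EE g(0)=\delta\one_{j=0}$. If $g(t)\ne0$, then (V1) and (V2) give
\begin{equation}\label{eq:support}
u_0(t)\in\{a,e\}\qquad\text{and}\qquad u_0(t+h)\in\{a',e\}.
\end{equation}
We determine where this can happen.

\emph{Sites $t\in L_i$ with $i<j$.} By \eqref{eq:address}, $u(t+h)=u(t)+m7^{j-i}$, so both sites have the same digit $u_0$. If $g(t)\ne0$, this digit is $e$ by \eqref{eq:digits} and \eqref{eq:support}. Then $t$ is a pilot source and $t+h$ is a pilot target. Their digits $u_1$ differ, which forces $i=j-1$.

Conversely, let $t\in L_{j-1}$ be a pilot source. Then $t+h$ is a pilot target, and $u_2$ is constant on $L_{j-1}\cap[t,t+h]$. By $(b_{j-1})$ the seeds at $t$ and $t+h$ agree, so $g(t)=-1$. By \eqref{eq:address} these pilot sources have density $\delta7^{-j}$.

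\emph{Sites $t\in H_{j+1}$.} Here $t+h\in L_j$ and $u_0(t+h)=m\notin\{a',e\}$. Hence $g(t)=0$.

\emph{Sites $t\in L_j$.} If $u_0(t)=e$, then $e+m\notin\{0,a',e\}$ modulo $7$. So $t+h$ lies in $L_j$ and violates \eqref{eq:support}. Hence $g(t)\ne0$ only if $t$ is a source of kind $w$.

Let $S_w$ be the set of sources of kind $w$ in $L_j$. Adding up the three cases, we obtain, both for $j=0$ and for $j\ge1$,
\begin{equation}\label{eq:tight}
\EE\big(g(0)\one_{0\in S_w}\big)=\delta7^{-j}.
\end{equation}

Let $w$ be horizontal. By $(a_j)$, the set $S_w$ has density $7^{-j-1}=\delta7^{-j}$. Since $g\le1$, equation \eqref{eq:tight} forces $g=1$ on $S_w$, that is, $I^w(t+h)=O^w(t)$ for $t\in S_w$. By (V1) this word is a message for some $\lambda'$ with $(\lambda_t,\lambda')\in R_w$. A message is neither zero nor the negative of a pilot word, so (V2) shows that $\lambda'=\lambda_{t+h}$. This proves $(b_j)$ for the horizontal kinds, and with it \eqref{eq:address} for $i=j$.

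Now let $w$ be vertical. By \eqref{eq:address} for $i=j$, the set $S_w$ has density $7^{-j-2}=\delta7^{-j}$. The same argument completes the proof of $(b_j)$.

Finally, for $t\in H_{j+1}$ let $b(t)$ be the common digit $u_1$ of the six sites $t-6\cdot7^j,\dots,t-7^j$ of $L_j$. By \eqref{eq:address}, $b(t+7^{j+1})=b(t)+1$ modulo $7$. Thus $H_{j+2}=\{t\in H_{j+1}:b(t)=6\}$ is an equivariant coset of $7^{j+2}\ZZ$. If $b(t)\le5$, then $t=s+m7^j$ for exactly one vertical source $s\in L_j$, and its kind has $a'=b(t)+1$. By $(b_j)$, the site $t$ is a target of this kind, so $u_0(t)=b(t)+1$. This is $(a_{j+1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vector}, necessity]
By the horizontal relations, all sites of $L_j$ carry the same live instruction $\iota_j$. By the vertical relations, the state of $\iota_{j+1}$ is the next state of $\iota_j$. Let $\theta_{j,r}$ be the asymptotic proportion of sites in $L_j$ with $\mu_r=1$. It exists by the ergodic theorem and may be random. Put $n_{j,r}=-\log_7\theta_{j,r}\in[0,\infty]$.

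By (L2) and \eqref{eq:address}, we have $n_{j,r}=0$ if $\iota_j$ declares counter $r$ zero, and $n_{j,r}\ge1$ otherwise. The last paragraph of the previous proof gives a bijection between the vertical sources in $L_j$ and the sites of $L_{j+1}$, which moves sites by at most $2\cdot7^j$ and carries $\nu$ to $\mu$. In view of (L3), the proportion of sites in $L_j$ with $\nu_r=1$ is therefore $\theta_{j+1,r}/7$. We average \eqref{eq:balance} along $L_j$. As the balance is bounded,
\[
\theta_{j,r}=7^{\Delta_r(\iota_j)}\theta_{j+1,r},\qquad\text{that is,}\qquad n_{j+1}=n_j+\Delta(\iota_j).
\]
Together with (L1), this shows that $(\iota_j,n_j)$ is an infinite run. By Lemma~\ref{lem:machine}, the random point $(\theta_{0,1},\theta_{0,2})$ lies in the compact convex set $P_E$. By (V3) and \eqref{eq:m2}, its mean is $(x,y)$.
\end{proof}

\bigskip\bigskip
{\noindent\textbf{\large Part II\\[2mm] The realization problem for scalar sequences}}
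\bigskip

\noindent So far the machine is built into the set $V$. Section~\ref{sec:remove} shows that second moments can enforce any symmetric set of values, and Section~\ref{sec:scalar} packs all channels into one. Both steps are affine and keep the range finite. The main theorem follows in Section~\ref{sec:main}. Section~\ref{sec:open} describes what remains decidable.

\section{The restriction on the values can be removed}\label{sec:remove}

\begin{lemma}[From three values to two]\label{lem:double}
There is a rational affine map $C\mapsto C'$ from arrays with $d$ channels to normalized arrays with $2d$ channels such that, for every $V\subset\{-1,0,1\}^d$, the array $C$ is realizable in $V$ if and only if $C'$ is realizable in
\[
V'=\{(b,b')\in\{-1,1\}^{2d}:(b+b')/2\in V\}.
\]
\end{lemma}

\begin{proof}
If $X$ realizes $C$, let $Z_i(t)$ be $\one_{X_i(t)=0}$ times an independent fair sign. The $Z_i(t)$ are orthogonal to each other and to $X$, and have second moments $1-C_{ii}(0)$. The second moments of the $V'$-valued sequence $(X+Z,X-Z)$ are therefore given by affine expressions in $C$. We use these expressions to define $C'$ for every $C$. Conversely, if $(B,B')$ realizes $C'$, then $(B+B')/2$ realizes $C$.
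\end{proof}

To enforce a set of values we add channels that certify membership. Their second moments have to be written down without knowing the law of the process. Each piece of the certificate is therefore randomized until its law depends on $C$ alone.

\begin{lemma}[Removing the restriction]\label{lem:remove}
Let $V=-V\subset\{-1,1\}^d$. There are $d'$ and a rational affine map $C\mapsto C'$ such that a normalized array $C$ is realizable in $V$ if and only if $C'$ is realizable in $\{-1,0,1\}^{d'}$.
\end{lemma}

\begin{proof}
Let $\FF$ be a prime field with more than $d$ elements, and let $B$ realize $C$ in $V$. We carry out the following construction for every time $t$ and every $v\in\{-1,1\}^d\setminus V$, with independent auxiliary variables, and omit $t$ and $v$ from the notation. Put
\[
\varepsilon_i=|v_iB_i-v_1B_1|/2\in\{0,1\},\qquad 1\le i\le d.
\]
The sum of the $\varepsilon_i$ vanishes in $\FF$ exactly if $B=\pm v$. Choose $\xi\in\FF\setminus\{0\}$ and $\rho_0\in\FF$ uniformly, let $\rho_i=\rho_{i-1}+\xi\varepsilon_i$, and define
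\[
G_0=(\rho_0,\rho_d),\qquad G_i=(\xi,\rho_{i-1},\varepsilon_i),\quad 1\le i\le d.
\]
Since $B\ne\pm v$, the variable $G_0$ is uniform on the set $\Omega_0$ of pairs of distinct elements of $\FF$. For $i\ge1$, the variable $G_i$ takes values in $\Omega_i=(\FF\setminus\{0\})\times\FF\times\{0,1\}$. Its components are independent, the first two are uniform, and $\EE\varepsilon_i=(1-v_iv_1C_{i1}(0))/2$. So every probability $\PP(G_i=g)$ is a rational affine function of $C$.

With independent fair signs $\tau_0,\dots,\tau_d$, append to $B$ the channels
\[
Z_{i,g}=\tau_i\one_{G_i=g},\qquad 0\le i\le d,\quad g\in\Omega_i .
\]
These variables, over all times, are orthogonal to each other and to $B$, and $\EE Z_{i,g}^2=\PP(G_i=g)$.

The $G_i$ satisfy the following consistency conditions.
\begin{itemize}
\item $G_1,\dots,G_d$ have the same first component.
\item The first component of $G_0$ is the second component of $G_1$.
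\item The value $\rho_{i-1}+\xi\varepsilon_i$ computed from $G_i$ is the second component of $G_{i+1}$, where $G_{d+1}=G_0$.
\item For $i\ge1$, the last component of $G_i$ is $|v_iB_i-v_1B_1|/2$.
\end{itemize}
We have $\one_{G_i\in S}=|\sum_{g\in S}Z_{i,g}|$ for $S\subset\Omega_i$. Hence the conditions amount to finitely many identities $|F|=|F'|$, where each of $F,F'$ is a linear form $\sum_{g\in S}Z_{i,g}$ or $(v_iB_i-v_1B_1)/2$. Append the channel $(F+F')/2$ for each identity, and the channel $\sum_{g\in\Omega_i}Z_{i,g}$ for each $i$. All channels take values in $\{-1,0,1\}$. By bilinearity, their second moments are given by rational affine expressions in $C$, which we use to define $C'$ for every normalized $C$.

Conversely, take any realization of $C'$ in $\{-1,0,1\}^{d'}$. Its first $d$ channels $B$ realize $C$, and they are signs because $C$ is normalized. The linear identities that define the last appended channels hold almost surely, since the difference of their two sides has second moment zero. Thus $\sum_gZ_{i,g}$ takes values in $\{-1,0,1\}$. Its second moment is $1$, so it never vanishes. As also $\sum_g\EE Z_{i,g}^2=1$, exactly one $Z_{i,g}$ is non-zero, and this defines $G_i\in\Omega_i$.

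Now all forms $F,F'$ take values in $\{-1,0,1\}$. Each $F+F'$ is even, so $|F|=|F'|$. The consistency conditions follow and give $\xi\sum_i\varepsilon_i=\rho_d-\rho_0\ne0$. Hence $B\ne v$ for every $v\notin V$.
\end{proof}

Neither lemma increases the range of the array.

\section{One channel suffices}\label{sec:scalar}

If the channels were simply interleaved, the covariance would only record sums of entries of the array. We use instead a code in which the lengths of the runs, that is, of the maximal constant blocks, reveal the position within a period.

\begin{proposition}[Reduction to one channel]\label{prop:scalar}
For all $d$ and $q'$ there are $q$ and a rational affine map $C\mapsto c\in\RR^q$, defined on the normalized arrays with $d$ channels that vanish for $|h|>q'$, with the following properties.
\begin{enumerate}[a)]
\item If $C$ is realizable in $\{-1,1\}^d$, then $c$ is a unit covariance.
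\item If $c$ satisfies (iv) of Lemma~\ref{lem:chain}, then $C$ is realizable in $\{-1,1\}^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
First duplicate every channel, and again call the number of channels $d$. A stationary sequence of sign vectors then realizes $C$ as soon as it has the moments $C_{ii'}(h)$ for $i\ne i'$, because these force each channel to equal its duplicate.

\emph{1st step: The run lengths.} Consider the directed graph with vertices $(i,b,r)$, where $i\in\{1,\dots,d\}$ is taken modulo $d$, $b\in\{4,5\}$ and $1\le r\le b$. Its edges are $(i,b,r)\to(i,b,r+1)$ for $r<b$, and $(i,b,b)\to(i+1,b',1)$ for all $b,b'$. It has no pair of opposite edges, and the underlying undirected graph has no triangles.

We give each vertex a positive integer length so that, for each $i$, the two chains $(i,4,\cdot)$ and $(i,5,\cdot)$ have the same total length $M_i$. Put $M=M_1+\dots+M_d$ and $s_i=M_1+\dots+M_{i-1}$. The \emph{offset} of $(i,b,r)$ is $s_i$ plus the lengths of $(i,b,1),\dots,(i,b,r-1)$. Let $R$ be the smallest length. We require three properties.
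\begin{enumerate}[(G1)]
\item All lengths are less than $4R/3$.
\item A multiset of at most three vertices is determined by its total length.
\item If $o,o'$ are offsets and $o'-o\equiv s_{i'}-s_i\pmod M$ with $i\ne i'$, then $o=s_i$ and $o'=s_{i'}$.
\end{enumerate}
Such lengths exist. Indeed, the $d$ equations between the chains define a rational subspace of $\RR^{9d}$. In it, (G1) defines an open cone, which contains the point with length $5$ for $b=4$ and length $4$ for $b=5$. A failure of (G2) is a non-zero linear relation among at most six lengths. It does not hold on the whole subspace, because the defining equations involve disjoint sets of nine lengths. A failure of (G3) is a relation $o'-o-s_{i'}+s_i\in\{-M,0,M\}$ with $(o,o')\ne(s_i,s_{i'})$. It does not hold on the whole subspace either, because $s_2,\dots,s_d$, $M$ and the $7d$ offsets with $r\ge2$ form a system of coordinates there. We take a rational point of the cone outside these finitely many hyperplanes and clear denominators.

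\emph{2nd step: The code.} Given signs $B_i(t)$, define a scalar sequence $U$ as follows. Let $B^+$ denote the successor of $B=B_i(t)$, which is $B_{i+1}(t)$ for $i<d$ and $B_1(t+1)$ for $i=d$. Fill the $M_i$ sites starting at $tM+s_i$ with alternating runs, the first of which has sign $B$. Use the lengths of the chain $(i,4,\cdot)$ if $B^+=B$, and those of $(i,5,\cdot)$ otherwise. In both cases the last run has sign $-B^+$. So the runs are maximal and follow a directed path in the graph.

On these $M_i$ sites, $U$ equals $(B+B^+)/2$ times one fixed pattern plus $(B-B^+)/2$ times another. Hence every $U_t$ is a \emph{linear} form in the signs.

For a quadratic form $F$ in finitely many signs, let $\langle F\rangle$ be the number obtained by substituting $C_{ii'}(t'-t)$ for $B_i(t)B_{i'}(t')$. If $F$ has the same value for all choices of signs, then its off-diagonal coefficients vanish. As $C$ is normalized, $\langle F\rangle$ is then this value. We define
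\[
c(h)=\frac1M\sum_{t=0}^{M-1}\langle U_tU_{t+h}\rangle .
\]
This function is even, has $c(0)=1$ and vanishes for $|h|>q:=(q'+3)M$. If $B$ realizes $C$, then $U$ shifted by an independent uniform element of $\{0,\dots,M-1\}$ is stationary with covariance $c$. This proves a).

\emph{3rd step: Identities for $c$.} Let $J_t=(U_t-U_{t-1})/2$ and
\[
\gamma(h)=\frac{2c(h)-c(h-1)-c(h+1)}4=\frac1M\sum_{t=0}^{M-1}\langle J_tJ_{t+h}\rangle .
\]
We say that there is a jump at $t$ if $J_t\ne0$. In every coded sequence, two jumps at distance less than $4R$ enclose at most three runs. Every jump is followed by exactly one jump at distance less than $2R$, and the two have opposite signs. The runs that start in $[0,M)$ have total length $M$. By the remark on constant forms, and whether or not $C$ is realizable, we obtain
\begin{gather}
\gamma(h)=0\ \text{ for }0<h<4R,\text{ unless $h$ is the length of a directed path of at most 3 vertices},\label{eq:g1}\\
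-\sum_{0<h<2R}\gamma(h)=\gamma(0),\qquad\qquad-\sum_{0<h<2R}h\,\gamma(h)=1.\label{eq:g2}
\end{gather}
Moreover, jumps only occur at offsets modulo $M$, and $J_{tM+s_i}=B_i(t)$. By (G3),
\begin{equation}\label{eq:g3}
\gamma(hM+s_{i'}-s_i)=C_{ii'}(h)/M,\qquad i\ne i',\ h\in\ZZ .
\end{equation}

\emph{4th step: An invariant measure.} Assume (iv). Let $\Omega$ be the locally compact space of non-constant sequences in $\{-1,1\}^\ZZ$. Take the measure from (iv) for $\{-2T,\dots,2T\}$, extend the sequences by $1$, restrict to $\Omega$ and average over the shifts by $-T,\dots,T$. The sets $\{U_s\ne U_t\}$ are compact and open, they cover $\Omega$, and each has the mass prescribed in (iv) once $T$ is large. A subsequence of the averages therefore converges vaguely to a measure $Q$ on $\Omega$ with $Q(U_s\ne U_t)=(1-c(t-s))/2$. It is shift-invariant, because on a compact set each average differs from its shift by $O(1/T)$. Expanding the product gives $\int J_0J_h\,dQ=\gamma(h)$.

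\emph{5th step: Decoding.} For $h>0$ let $W_r(h)$ be the $Q$-mass of the sequences with jumps at $0$ and $h$ that enclose exactly $r$ runs. Jumps alternate in sign, so
\[
\gamma(h)=-W_1(h)+W_2(h)-W_3(h)+\cdots .
\]
If $h$ is minimal with $W_1(h)>0$, then $\gamma(h)\ne0$. By \eqref{eq:g1} there are thus no runs shorter than $R$, and $W_1(h)=-\gamma(h)$ for $0<h<2R$. The first identity in \eqref{eq:g2} now says that almost every jump is followed by another one at distance less than $2R$. By invariance it is also preceded by one. So almost every sequence consists of runs shorter than $2R$. The second identity gives $Q(\Omega)=\sum_hhW_1(h)=1$.

By \eqref{eq:g1} and (G2), every run has the length of a unique vertex. By (G1), $\gamma=W_2$ on $[2R,3R)$ and $\gamma=-W_3$ on $[3R,4R)$, and these intervals contain all total lengths of two and of three runs, respectively. Using \eqref{eq:g1} and (G2) again, the vertices of any two or three consecutive runs form a directed path in some order. As there are no triangles, three consecutive runs traverse this path either forwards or backwards. As there are no opposite edges, the direction is the same along the whole sequence.

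The direction is shift-invariant. Reversing time in the backward sequences therefore preserves both the stationarity and the covariance of $Q$. After this, almost every sequence is a shift of a coded sequence, and the shift is uniform modulo $M$. Conditionally on its being zero, $B_i(t)=J_{tM+s_i}$ is a stationary sequence of sign vectors. By (G3), $\EE B_i(0)B_{i'}(h)=M\gamma(hM+s_{i'}-s_i)$ for $i\ne i'$. By \eqref{eq:g3} this equals $C_{ii'}(h)$, which proves b).
\end{proof}

\section{The realization problem is undecidable}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $E\subset\NN_0$ be recursively enumerable, and let $P_E$ be the polygon \eqref{eq:polygon}. There are $q\in\NN$ and a rational affine map $\RR^2\ni(x,y)\mapsto c=c_{x,y}\in\RR^q$ such that the following statements are equivalent.
\begin{enumerate}[(i)]
\item $c$ is a unit covariance.
\item $\chi_c$ is the TCF of a stationary max-stable process on $\ZZ$.
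\item $\chi_c$ is a TCF on $\ZZ$.
\item $1-c$ embeds isometrically into $L_1$ on finite sets.
\item $(x,y)\in P_E$.
\end{enumerate}
In particular, for $(x,y)=(7^{-n},7^{-2n})$ they hold if and only if $n\notin E$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:double}, Lemma~\ref{lem:remove} and Lemma~\ref{lem:double} again to the array $C^{x,y}$ and the symmetric set $V$ of Proposition~\ref{prop:vector}. The result is a normalized array that depends on $(x,y)$ in a rational affine way and vanishes for $|h|>6$. It is realizable by unrestricted sign vectors if and only if $(x,y)\in P_E$. Let $c_{x,y}$ be its image under Proposition~\ref{prop:scalar}. Then (v) implies (i), and (iv) implies (v). Lemma~\ref{lem:chain} supplies the other implications. The last assertion follows from the strict convexity of the parabola $y=x^2$.
\end{proof}

From now on, $E$ is the halting set and $q_0$ is the corresponding value of $q$. The theorem remains true for all $q\ge q_0$, since we may append zeros. The first corollary answers Questions (A) and (B).

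\begin{corollary}\label{cor:undec}
Let $q\ge q_0$.
\begin{enumerate}[a)]
\item Membership of rational vectors is undecidable for $\UC_q$ and for $\TC_q$.
\item Neither $\UC_q$ nor $\TC_q$ is semialgebraic. In particular, neither is a polytope or a projection of the feasible set of a semidefinite program.
\item For every computable function $f:\mathbb{Q}^q\to\NN$ there is a rational $c\notin\TC_q$ such that the restriction of $\chi_c$ to any $f(c)$ sites is a TCF.
\end{enumerate}
\end{corollary}

\begin{proof}
a) A decision procedure would decide $E$.

b) Otherwise $P_E$ would be semialgebraic. Its intersection with the parabola $y=x^2$ is countably infinite, and no semialgebraic set is.

c) Shortening a gap between sites to $q+1$ does not change the restriction of $\chi_c$. So only finitely many matrices occur as restrictions to $f(c)$ sites, and each can be tested by linear programming. If the assertion failed, these tests would decide membership in $\TC_q$.
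\end{proof}

The next corollary answers Question (C).

\begin{corollary}\label{cor:markov}
There is a rational $c\in\UC_{q_0}$ that is not realized by any function of a stationary Markov chain with finitely many states.
\end{corollary}

\begin{proof}
Let $U$ be any stationary realization of $c=c_{0,0}$. Its law, restricted to the non-constant sequences, can serve as $Q$ in the proof of Proposition~\ref{prop:scalar}. All decoding steps are measurable functions of the path. For each $j$, we carry the set $H_j$ of Lemma~\ref{lem:rigid} back to the time axis of $U$, undoing the time reversal where necessary. This gives a coset $\vartheta_j+M7^j\ZZ$ that moves along with the path. Hence $\exp(2\pi\mathrm{i}\,\vartheta_j/(M7^j))$ is an eigenfunction of the shift whose eigenvalue has order $M7^j$. The shift of a finite Markov chain has only finitely many eigenvalues, and the same is true of its factors.
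\end{proof}

Undecidability is not tied to discrete time or to dimension one. For $c\in\RR^q$, extend $c$ to $\RR$ by linear interpolation and put
\[
\tilde c(h)=c(h_1)\prod_{i=2}^d(1-|h_i|)_+,\qquad h\in\RR^d .
\]
This function is Lipschitz, piecewise polynomial and compactly supported.

\begin{corollary}\label{cor:space}
For all $d\ge1$ and $q\ge q_0$, each of the following properties of a rational $c\in\RR^q$ is undecidable.
\begin{enumerate}[a)]
\item $(1+\tilde c(t-s))/2$ is a TCF on $\RR^d$.
\item There is a stationary random closed set $\Xi\subset\RR^d$ with $\PP(s\in\Xi,\ t\in\Xi)=(1+\tilde c(t-s))/4$.
\end{enumerate}
The same holds with $\ZZ^d$ in place of $\RR^d$.
\end{corollary}

\begin{proof}
If $c\in\UC_q$, place independent centered realizations on the lines of $\ZZ^d$ parallel to the first axis. Let $\Xi$ be the union of the closed unit cubes at the sites with value $1$, shifted by an independent uniform vector in $[0,1]^d$. This set satisfies b). Statement b) implies a), as one sees by taking the indicator of $\Xi$. Restricting a) to the integer points of the first axis gives $c\in\TC_q$. So for $c=c_{x,y}$ both properties are equivalent to $(x,y)\in P_E$. The argument for $\ZZ^d$ is the same.
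\end{proof}

\section{Decidable cases and some open questions}\label{sec:open}

A familiar block construction shows that the difficulty lies in exact membership. For $T>q$, let $\UC_q(T)$ be the rational polytope of those $c\in\RR^q$ for which some random signs $U_1,\dots,U_T$ satisfy $\EE U_sU_t=c(t-s)$.

\begin{proposition}\label{prop:approx}
We have $\UC_q\subset\UC_q(T)$, and every point of $\UC_q(T)$ is within $q/T$ of $\UC_q$ in the maximum norm. There is an algorithm that decides membership in $\UC_q$ for every rational point off the boundary of $\UC_q$.
\end{proposition}

\begin{proof}
The inclusion is clear. Given $c\in\UC_q(T)$, concatenate independent copies of $(U_1,\dots,U_T)$, each multiplied by an independent fair sign, and shift uniformly. This realizes $(1-|h|/T)c(h)$, which gives the distance bound.

The algorithm runs through $T=q+1,q+2,\dots$. It rejects if $c\notin\UC_q(T)$, and accepts if the vector $c(h)/(1-|h|/T)$, $1\le h\le q$, lies in $\UC_q(T)$. By the above, both answers are correct. Since $\UC_q$ is closed, every point outside it is eventually rejected, and every interior point is eventually accepted.
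\end{proof}

\begin{remark}\label{rem:sill}
The limiting value $1/2$ of $\chi_c$ can be replaced by any rational $\eta\in[1/2,1)$. Indeed, $1-(1-\eta)(1-c)$ is a convex combination of $\chi_c$ and the constant $1$, so it is a TCF whenever $\chi_c$ is one. Conversely, if it is a TCF, then (iv) holds.

The limiting value $0$ behaves differently. A stationary function $\chi$ with $\chi(0)=1$ that vanishes for $|h|>q$ is a TCF if and only if it is a non-negative combination of the functions $h\mapsto|A\cap(A+h)|$ with $A\subset\{0,\dots,q\}$. Such combinations are realized by mixed moving maxima. For the converse, write the restriction to $\{1,\dots,T\}$ as a non-negative combination of matrices $\one_{s,t\in A}$. Only sets of diameter at most $q$ can occur. Now average along diagonals and let $T\to\infty$. So these TCFs form a polytope.
\end{remark}

Our value of $q_0$ is very large, and we have not tried to reduce it. We leave the following questions open.
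{\it
\begin{enumerate}
\item[(D)] What is the smallest $q$ for which $\UC_q$ is not semialgebraic?
\item[(E)] Does undecidability persist for every rational limiting value $\eta\in(0,1/2)$? Does it hold for isotropic functions on $\RR^d$, $d\ge2$, with a piecewise polynomial radial part?
\end{enumerate}
}

\section*{Discussion}

The reduction in \cite{fss} shows that a function which is not a TCF always violates an inequality on finitely many sites. By Corollary~\ref{cor:undec}, there is no computable bound on the number of sites needed, even for time series and functions that are constant beyond a fixed lag. This answers Questions (A) and (B). It also rules out a characterization of TCFs or unit covariances that can be checked in finitely many steps on all such functions, whether it uses facets, hypermetric inequalities, spectral conditions or anything else.

As to Question (C), Corollary~\ref{cor:markov} shows that a covariance of finite range may force order at arbitrarily large scales. More generally, no effectively listed family of models, each given with its rational covariance, can cover the rational points of $\UC_q$ for $q\ge q_0$. Searching such a list while searching for a violated inequality would decide membership.

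These obstructions concern exact realization. If a fitted unit covariance of range $q$ may be changed by $q/T$, then Proposition~\ref{prop:approx} shows that a test on $T$ consecutive sites suffices and provides a model as well.

\end{document}
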